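# The Borel image of all quasianalytic classes: random signs, sign patterns, and a threshold at the tower function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal Q$ be the set of Taylor series of germs that belong to some quasianalytic Denjoy–Carleman class. Rainer and Schindl proved that $\mathcal Q$ contains no proper ultradifferentiable sequence space. We prove that, for every divergent series, almost every choice of signs gives a series outside $\mathcal Q$. We determine exactly which sign patterns occur among the divergent real series in $\mathcal Q$. For weights with mild regularity, we show that the Rainer–Schindl theorem extends to all translates of the sequence space if and only if a series indexed by the tower $1,2,4,16,\dots$ converges. The same condition decides whether $\mathcal Q$ is Haar null in the Beurling space. In contrast, $\mathcal Q$ is residual in every proper Beurling space.

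## 1. Introduction

### Notation

For $a=\sum a_kx^k\in\mathbb C[[x]]$ put $S_na=\sum_{k\le n}a_kx^k$. We call $a$ *divergent* if its radius of convergence is $0$.

A *weight sequence* is a log-convex sequence $N$ with $1=N_0\le N_1$ and $\liminf (N_k/k!)^{1/k}>0$. It is *quasianalytic* if $\sum N_{k-1}/N_k=\infty$. A smooth function $f$ on a compact interval is *quasianalytic* if $|f^{(k)}|\le C^{k+1}N_k$ for all $k$, for some $C$ and some quasianalytic weight sequence $N$, both depending on $f$. Put
$$\mathcal Q=\{\text{Taylor series at }0\text{ of quasianalytic functions on intervals }[-r,r],\ r>0\}.$$
This is the union of the Borel images of all quasianalytic classes of germs defined by weight sequences, weight functions or weight matrices [RS]. It is stable under addition of convergent series.

For a weight sequence $M$ let $A_k=(M_k/k!)^{1/k}$. The Roumieu and Beurling sequence spaces are
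$$\Lambda^{\{M\}}=\{a:|a_k|^{1/k}=O(A_k)\},\qquad \Lambda^{(M)}=\{a:|a_k|^{1/k}=o(A_k)\}.$$
The latter is a Fréchet space with norms $\sup_k k!|a_k|/(h^kM_k)$, $h>0$. For a weight matrix one takes the union of the Roumieu spaces or the intersection of the Beurling spaces.

Such a space is *proper* if it strictly contains the convergent series. Every proper Beurling space contains a series $B$ with $B_k>0$ and $B_k^{1/k}\to\infty$ [RS, §5.3].

A subset of a Fréchet space is *Haar null* if it lies in a Borel set all of whose translates are null for one compactly supported probability measure.

### Known results

Carleman [C] proved that the Borel map of a proper quasianalytic class is not onto. Bonet and Meise [BM] did the same for weight functions. The main theorem of Rainer and Schindl [RS] treats all classes at once: *the sequence space of a proper quasianalytic class is never contained in $\mathcal Q$.* It rests on the fact, going back to Bang [B], that a series in $\mathcal Q$ with positive coefficients converges.

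Esser and Schindl [ES1] showed that the image of one *fixed* quasianalytic class is meagre and Haar null in the Beurling spaces. They also found large linear spaces and algebras outside the image [ES1, ES2]. They point out in [ES1, §3.1] that their lacunary examples depend on the class, and that it is not clear how to remove this dependence. Kiro [K], extending work of Beurling, described the image of a fixed Beurling class under strong regularity assumptions on the weight.

Results for a fixed class do not determine the size of $\mathcal Q$. Indeed, Theorem E below shows that the meagreness theorem becomes false for $\mathcal Q$.

### New results

Let $\varepsilon_k$ be independent uniform random signs.

**Theorem A.** *Let $a$ have radius of convergence $R\in[0,\infty)$. Almost surely, $\sum\varepsilon_ka_kx^k$ is not the Taylor series of any quasianalytic function on any interval $[0,r]$ with $r>R$. In particular, if $a$ is divergent, then almost surely $\sum\varepsilon_ka_kx^k\notin\mathcal Q$. The last assertion also holds in several variables.*

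Here the quasianalytic class may depend on the signs. Every sequence space above is invariant under changes of sign, so Theorem A contains the main theorem of [RS].

Put $t_0=1$ and $t_{j+1}=2^{t_j}$.

**Theorem B.**

1. *Let $a_k\ge0$ for all $k$, and let $\sum_j a_{t_j}^{-1/t_j}<\infty$. Then for every $b\in\mathbb C[[x]]$ the set $\{\lambda\in\mathbb C:b+\lambda a\in\mathcal Q\}$ has Hausdorff dimension $0$.*
2. *Let $1\le A_1\le A_2\le\cdots$ have at most polynomial growth, and let $\sum_j1/A_{t_j}=\infty$. Then there is a series $b$ with $|b_k|\le(12A_k)^k$ such that $b+c\in\mathcal Q$ for every $c$ with $|c_k|\le A_k^k$ for all large $k$.*

**Corollary C.** *Let $M$ be a weight sequence such that $A_k=(M_k/k!)^{1/k}$ is nondecreasing, unbounded and of at most polynomial growth. The following are equivalent:*

1. $\sum_j 1/A_{t_j}<\infty$;
2. *no translate $b+\Lambda^{(M)}$, $b\in\mathbb C[[x]]$, is contained in $\mathcal Q$;*
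3. *no translate $b+\Lambda^{\{M\}}$, $b\in\mathbb C[[x]]$, is contained in $\mathcal Q$;*
4. *$\mathcal Q\cap\Lambda^{(M)}$ is Haar null in $\Lambda^{(M)}$.*

These conditions hold if $A_k$ grows at least like a positive power of some iterated logarithm. Now let $\log^*k=\min\{j:t_j\ge k\}$. For the quasianalytic weights $M_k=k!\prod_{i=1}^k(1+\log^*i)^\alpha$, $\alpha>0$, they hold exactly when $\alpha>1$.

For a real sequence $a$, let $Z(a)$ be its set of *sign changes*. Thus $k\in Z(a)$ if $a_ja_k<0$, where $j$ is the largest index below $k$ with $a_j\ne0$. Write $a^{\rm ev}$ and $a^{\rm odd}$ for the even and odd parts of the series $a$.

**Theorem D.** *Let $\sigma_k\in\{-1,0,1\}$ for $k\ge0$. There is a divergent real series $a\in\mathcal Q$ with $\operatorname{sgn}a_k=\sigma_k$ for all $k$ if and only if*
$$\sum_{k\in Z(\sigma^{\rm ev})\cup Z(\sigma^{\rm odd})}\frac1k=\infty .$$
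*In that case $a$ can be found in any proper Beurling space. In particular, a set $S$ of positive integers supports a divergent element of $\mathcal Q$ if and only if $\sum_{k\in S}1/k=\infty$.*

The positivity criterion of [B, RS] is the case with no sign changes.

**Theorem E.** *For every proper Beurling space $\Lambda$, the set $\mathcal Q\cap\Lambda$ is residual in $\Lambda$.*

### Sources of the methods

Section 2 is a variant of the summation procedures of Carleman and Bang. Its useful feature is that initial segments of the summation weights can be chosen from small finite sets that do not depend on the class. Theorem A is an analogue of the Paley–Zygmund theorem on natural boundaries; see [AP] for a version concerning pseudocontinuation.

Sections 5 and 6 use the idea of Fekete's universal series (cf. [MN]) and the classical use of Bernstein polynomials for approximation with restricted coefficients. The Blaschke product and duality arguments in Section 6 are adapted from Müntz theory (cf. [CE]).

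## 2. A summation formula

For $l\ge1$ let $J_l=\{i\in\mathbb Z:2^{l-1}<i\le2^l\}$.

**Proposition 1.** *Let $r>0$, and let $d=(d_l)_{l\ge1}$ be a nonnegative sequence with some partial sum at least $r$. There are numbers $w_i(r,d)\ge0$, $i\ge0$, only finitely many of them nonzero, with the following properties.*

*(a) For $i\le2^l$, the number $w_i(r,d)$ depends only on $r,d_1,\dots,d_l$. It equals $r^i$ if $d_1=\dots=d_l=0$.*

*(b) Let $f$ be quasianalytic on $[0,r_0]$, with Taylor series $a$. Then there are $C$ and $\gamma_l>0$ with $\sum\gamma_l=\infty$ such that*
$$\sup_{0\le y\le1}\Big|\sum_iw_i(r,d)a_iy^i\Big|\le C$$
*whenever $r\le r_0$ and $d_l\le\gamma_l$ for all $l$.*

*Proof.* Put $\delta_1=0$, and $\delta_i=d_l/2^{l-1}$ for $i\in J_l$. Let $x_0=r$ and $x_i=\max(0,r-\delta_1-\dots-\delta_i)$. Define $w_0=1$ and $w_i=i!\operatorname{vol}D_i$, where
$$D_i=\{u\in\mathbb R^i:\ u_1\ge\dots\ge u_i\ge0,\ \ u_j\le x_j\text{ for }1\le j\le i\}.$$
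Then (a) is clear, and $w_i=0$ once $x_i=0$.

For (b), absorb the geometric factor into the weight, so that $|f^{(i)}|\le C_0N_i$. The quotients $\nu_i=N_i/N_{i-1}$ are nondecreasing. Put $\gamma_l=2^{l-1}/(8\nu_{2^l})$. By Cauchy condensation, $\sum\gamma_l=\infty$. If $d_l\le\gamma_l$ for all $l$, then $x_{i-1}-x_i\le1/(8\nu_i)$ for all $i$. Since $x\mapsto f(yx)$ satisfies the same bounds as $f$, it suffices to treat $y=1$.

Put $u_0=r$, $I_0=f(r)$ and $I_i=\int_{D_i}f^{(i)}(u_i)\,du$. Insert
$$f^{(i-1)}(u_{i-1})=f^{(i-1)}(0)+\int_0^{u_{i-1}}f^{(i)}(u_i)\,du_i$$
into $I_{i-1}$, and split according to whether $u_i\le x_i$. This gives
$$I_{i-1}=w_{i-1}a_{i-1}+I_i+\int_{E_i}f^{(i)}(u_i)\,du,\tag{1}$$
where $E_i=\{u:(u_1,\dots,u_{i-1})\in D_{i-1},\ x_i<u_i\le u_{i-1}\}$.

On $E_i$ we have $x_i<u_j\le x_{j-1}$ for $1\le j\le i$. So $u_j\in(x_{k_j},x_{k_j-1}]$ for indices with $j\le k_j\le i$ and $k_1\le\dots\le k_i$. There are at most $4^i$ such index sequences. Each contributes a volume of at most $\prod_j(8\nu_{k_j})^{-1}\le8^{-i}/N_i$.

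The last term of (1) therefore has modulus at most $C_02^{-i}$. Summing (1) over $i\ge1$ gives $|f(r)-\sum w_ia_i|\le C_0$, so $C=2C_0$ works. ∎

## 3. Random signs: proof of Theorem A

**Lemma 2.** *Let $n,s\ge1$ be integers, let $\kappa=3n^2$, and let $c_0,\dots,c_n\in\mathbb C$. With probability at least $1-2^{-s}$,*
$$\max_i|c_i|\le\kappa^{2s}\sup_{0\le y\le 1}\Big|\sum\varepsilon_ic_iy^i\Big|.$$

*Proof.* Write $\|\cdot\|$ for the supremum on $[0,1]$. If $\deg P\le n$ and $0\le i\le n$, Markov's inequality $\|P'\|\le2n^2\|P\|$ gives $\|yP'-iP\|\le\kappa\|P\|$. The operator $P\mapsto yP'-iP$ removes the term $y^i$ and multiplies the other terms by nonzero integers. So if $P$ has at most $s$ terms, each of its coefficients has modulus at most $\kappa^{s-1}\|P\|$.

Normalize $\max|c_i|=1$, and let $I=\{i:|c_i|\ge\kappa^{-s}\}$. If $|I|\le s$, then for every choice of signs the norm is at least $\kappa^{1-s}-n\kappa^{-s}\ge\kappa^{-s}$.

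Otherwise choose $s$ indices in $I$ and fix all other signs. Two different choices of the $s$ free signs give polynomials at distance at least $2\kappa^{-s}\kappa^{1-s}$. Hence at most one of the $2^s$ choices has norm less than $\kappa^{-2s}$. ∎

Let $\mathcal D$ be the set of sequences $d$ with $d_l\in[0,1]\cap2^{-l}\mathbb Z$ and $\sum d_l=\infty$. Put
$$y_l=e^{-1/l},\qquad K_l=(3\cdot4^l)^{2(l^2+2l)}=e^{O(l^3)}.$$
Call a series $X$ *good* if for each rational $r>0$ there is $l_0$ such that, for all $l\ge l_0$ and all $d\in\mathcal D$,
$$\max_{i\le2^l}w_i|X_i|y_l^i\le K_lv_l,\qquad\text{where } v_l=\sup_{0\le y\le y_l}\Big|\sum_{i\le2^l}w_iX_iy^i\Big|\tag{2}$$
and $w_i=w_i(r,d)$.

By Proposition 1(a), for fixed $r$ and $l$ this is a list of at most $2^{l^2+l}$ inequalities. In particular, the good series form a Borel set.

Let $X_i=\varepsilon_ia_i$. By Lemma 2 with $n=2^l$ and $s=l^2+2l$, the probability that some inequality in the list fails is at most $2^{-l}$. By Borel–Cantelli, $X$ is almost surely good. It remains to prove a deterministic statement.

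**Claim.** *If a good series $X$ is the Taylor series of a quasianalytic function on $[0,r_0]$, then its radius of convergence is at least $r_0$.*

Fix a rational $r\le r_0$ and the corresponding $l_0$. Take $C$ and $\gamma$ from Proposition 1(b). Let $L\ge l_0$. By rounding $\min(1,\gamma_l)$ down for $l>L$, choose $d\in\mathcal D$ with $d\le\gamma$ and $d_1=\dots=d_L=0$.

Since $y_{l-1}/y_l\le e^{-1/l^2}$, inequality (2) gives, for $l>L$,
$$v_{l-1}\le v_l+\sum_{i\in J_l}w_i|X_i|y_{l-1}^i\le v_l\big(1+2^lK_le^{-2^{l-1}/l^2}\big).$$
The product of the last factors over all $l\ge2$ is a finite absolute constant $\Pi$. For large $l$ the sum defining $v_l$ contains all nonzero $w_i$, so $v_l\le C$. Hence $v_L\le C\Pi$.

Now (2) and Proposition 1(a) give
$$|X_i|r^i\le C\Pi K_Le^{i/L}\qquad(i\in J_L).$$
This holds for every $L\ge l_0$, and the right side is $e^{o(i)}$. This proves the claim, and with it Theorem A in one variable.

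**Several variables.** Let $\sum a_\alpha x^\alpha$ be divergent. The restriction of a quasianalytic germ to the diagonal is quasianalytic. The restriction of $\sum\varepsilon_\alpha a_\alpha x^\alpha$ has coefficients $X_k=\sum_{|\alpha|=k}\varepsilon_\alpha a_\alpha$.

The $X_k$ are independent and symmetric, so multiplying them by new random signs does not change their joint law. By Fubini, $X$ is almost surely good. Also, $|X_k|\ge\max_{|\alpha|=k}|a_\alpha|$ with probability at least $1/2$. By the second Borel–Cantelli lemma, $X$ is almost surely divergent. The claim finishes the proof. ∎

## 4. Proof of Theorem B(1)

Choose $\theta_j\to\infty$ so slowly that $r_j=\theta_ja_{t_j}^{-1/t_j}$ is summable. For $j\ge1$, let $\mathcal F_j$ consist of the sequences $w(r_j,d)$ for which

- $d$ is supported in $t_{j-1}<l\le t_j$;
- each $d_l$ is a nonnegative integer multiple of $r_j/t_j$;
- $\sum d_l=r_j$.

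Then $|\mathcal F_j|\le4^{t_j}$. Write $\langle w,X\rangle=\sum w_iX_i$. Since $t_j=2^{t_{j-1}}$, Proposition 1(a) gives
$$\langle w,a\rangle\ge r_j^{t_j}a_{t_j}=\theta_j^{t_j}\qquad(w\in\mathcal F_j).\tag{3}$$

Consider the Borel set
$$G=\{X:\text{ for infinitely many }j\text{ there is }w\in\mathcal F_j\text{ with }|\langle w,X\rangle|\le2^{t_j}\}.$$
We check that $\mathcal Q\subset G$. Given $X\in\mathcal Q$, take $r_0,C,\gamma$ as in Proposition 1(b). Since $\sum\gamma_l=\infty$ and $\sum r_j<\infty$, infinitely many $j$ satisfy
$$\sum_{t_{j-1}<l\le t_j}\gamma_l\ge2r_j.$$
Rounding these $\gamma_l$ down to multiples of $r_j/t_j$ loses at most $r_j$ in total. Decreasing them further, we get a sequence $d\le\gamma$ of the kind used in $\mathcal F_j$. For large $j$ we have $r_j\le r_0$ and $C\le2^{t_j}$. So $X\in G$.

By (3), for every $j_0$ the set $\{\lambda:b+\lambda a\in G\}$ is covered by a family of discs containing, for each $j\ge j_0$, at most $4^{t_j}$ discs of radius $(2/\theta_j)^{t_j}$. Since $\sum_j4^{t_j}(2/\theta_j)^{st_j}<\infty$ for all $s>0$, this set has Hausdorff dimension $0$. ∎

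## 5. Translating a whole space into $\mathcal Q$

From now on $\|h\|_m=\max_{l\le m}\sup_{[-1,1]}|h^{(l)}|$. We use two standard facts.

**Chebyshev's bound.** If $\deg P\le m$, then $|P^{(m)}|\le2^mm!\,\|P\|_0$.

**Cutoffs** [H, §§1.3–1.4]. For $0<u<v$ and $m\ge1$ there is a smooth $\psi$, equal to $1$ on $[-u,u]$ and supported in $[-v,v]$, such that
$$|\psi^{(l)}|\le\big(Cm/(v-u)\big)^l\qquad(0\le l\le m+1),\tag{4}$$
with $C$ absolute.

**Lemma 3.** *Let $f\in C^\infty[-1,1]$. Suppose that $|f^{(m_j)}|\le(L_jm_j)^{m_j}$ on $[-1,1]$, where $m_{j+1}\ge2m_j\ge2$, $L_j\ge1$ and $\sum1/L_j=\infty$. Then the Taylor series of $f$ lies in $\mathcal Q$.*

*Proof.* We may assume $\|f\|_0\le1$. Let $N$ be the largest log-convex minorant of $M_k=\max(k!,\sup|f^{(k)}|)$. Then $N_k\ge k!$, and $N$ is a weight sequence.

A sequence with $\liminf(M_k/k!)^{1/k}>0$ defines the same Roumieu class on an open interval as its log-convex minorant. This is a consequence of the Cartan–Gorny inequality; see [RS2, Theorem 2.15]. So $|f^{(k)}|\le C^{k+1}N_k$ on $[-\frac12,\frac12]$.

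Since $N_k^{1/k}$ is nondecreasing, $\sum_{m_j/2<k\le m_j}N_k^{-1/k}\ge1/(2L_j)$. Thus $\sum N_k^{-1/k}=\infty$, and $N$ is quasianalytic by Carleman's inequality. ∎

Fix $A$ as in Theorem B(2), and a positive integer $q$ with $A_k=O(k^q)$. Until the end of §5.3, constants $C$ depend only on $A$.

Let $\exp_p$ be the $p$-fold iterate of $n\mapsto2^n$. A quantity is *tame in $n$* if it is at most $\exp_p(n)$, where $p$ depends on nothing but $A$. A fixed number of sums, products, powers and compositions of tame bounds gives a tame bound.

Let $\mathcal H(m,\rho,L)$ be the set of $h\in C^{m+1}[-1,1]$ that vanish on $[-\rho,\rho]$ and satisfy $\|h\|_{m+1}\le L$.

### 5.1 A universal polynomial of tame degree

**Lemma 4.** *For $n\ge2$ there is a tame $T=T(n)$ with the following property. Let $1/n\le\rho\le1$, $m\le n$ and $h\in\mathcal H(m,\rho,2n)$. For every integer $s\ge T$ there is $P=\sum_{s<k\le s^2}p_kx^k$ with*
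$$|p_k|\le(e^{1/n}/\rho)^k,\qquad\|P-h\|_m\le T/\sqrt s .$$

*Proof.* Put $\lambda=4n$. Splitting $h$ into even and odd parts, write $h(x)=g_0(x^\lambda)+xg_1(x^\lambda)$. The functions $g_0,g_1$ on $[0,1]$ vanish on $[0,\rho^\lambda]$ and are bounded by $2n^2$. Their $C^{m+1}$ norms are tame by the chain rule, since $\rho^\lambda\ge n^{-4n}$.

Let $d=\lceil s\rho^{-\lambda}\rceil$. Consider the Bernstein polynomial
$$\mathrm B_dg(y)=\sum_{i=0}^d\binom di\Delta_{1/d}^ig(0)\,y^i,$$
where $\Delta_{1/d}$ is the forward difference with step $1/d$. Set $P(x)=\mathrm B_dg_0(x^\lambda)+x\,\mathrm B_dg_1(x^\lambda)$.

For $g=g_0,g_1$, the coefficient of $y^i$ vanishes unless $i>d\rho^\lambda\ge s$. In that case its modulus is at most
$$2n^2(2ed/i)^i\le2n^2e^{2i}\rho^{-\lambda i}.$$
It becomes the coefficient of $x^k$ with $k=\lambda i$ or $k=\lambda i+1$. We have $e^{2i}\le e^{k/(2n)}$. Once $s$ exceeds a tame bound, we also have $2n^2\le e^{k/(2n)}$, $d>m$ and $\deg P\le\lambda d+1\le s^2$.

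For the error, the standard derivative formula for Bernstein polynomials can be written as
$$(\mathrm B_dg)^{(l)}(y)=\frac{d!}{(d-l)!\,d^l}\ \mathbb E\,g^{(l)}\Big(\frac{Y+\xi_1+\dots+\xi_l}{d}\Big).$$
Here $Y$ is binomial with parameters $(d-l,y)$, the $\xi_i$ are uniform on $[0,1]$, and all are independent. The prefactor lies in $[1-l^2/d,1]$. The mean distance of the argument from $y$ is at most $l/d+1/(2\sqrt d)$. Hence
$$\|\mathrm B_dg-g\|_{C^m[0,1]}\le(m+1)^2d^{-1/2}\|g\|_{C^{m+1}[0,1]}.$$
Substituting $y=x^\lambda$ and multiplying by $x$ cost only a tame factor. ∎

**Lemma 5.** *Let $n\ge2$ and $1/n\le\rho\le1$. There are a tame $n^*$ and a polynomial $U=\sum_{n<k\le n^*}u_kx^k$, with $|u_k|\le(e^{1/n}/\rho)^k$, that have the following property. For every $m\le n$ and $h\in\mathcal H(m,\rho,n)$ there is $m'>n$ with $m'^3\le n^*$ such that*
$$\|S_{m'}U-h\|_m\le1/n\qquad\text{and}\qquad u_k=0\ \text{ for }m'<k\le m'^3.$$

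*Proof.* Each $\mathcal H(m,\rho,n)$ contains a $1/(2n)$-net for $\|\cdot\|_m$ of tame cardinality. To get one, record the derivatives of order at most $m$, to accuracy $1/(4n)$, on a grid of mesh $1/(8n^2)$. Then keep one function for each record that occurs.

List the elements of all these nets, with their orders, as $(h_i,m_i)$ for $1\le i\le J$, with $m_1\ge m_2\ge\cdots$. The number $J$ is tame. Put $h_0=0$. By the ordering, $h_i-h_{i-1}\in\mathcal H(m_i,\rho,2n)$.

Choose a tame integer $s_1\ge\max(n,T)$ with $JT/\sqrt{s_1}\le1/(2n)$, and put $s_{i+1}=s_i^6$. Let $P_i$ be given by Lemma 4 for $h_i-h_{i-1}$, $m_i$ and $s_i$. Set $U=\sum P_i$ and $n^*=s_1^{6^J}$, which is tame.

For $m'=s_i^2$ we have $S_{m'}U=P_1+\dots+P_i$. By telescoping, this is within $1/(2n)$ of $h_i$ in $\|\cdot\|_{m_i}$. The remaining terms of $U$ have degree greater than $s_{i+1}=m'^3$. ∎

### 5.2 Extending the perturbation

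**Lemma 6.** *There is a nondecreasing function $W(l)$, tame in $l$, with the following property. Let $c_0=0$ and $|c_k|\le A_k^k$ for $k\ge1$. Then there are a smooth $g$ with Taylor series $c$ and $|g|\le1$, and smooth functions $g_m$, $m\ge2$, such that:*

*(a) $g_m=g$ for $|x|\le1/(8A_{m^2})$;*

*(b) $|g_m^{(m)}|\le(CmA_{m^2})^m$;*

*(c) $\|g_m-g\|_l\le W(l)/m$ for $l\le m+1$.*

*Proof.* Fix a Gevrey cutoff $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$, supported in $[-2,2]$, and with $|\chi^{(l)}|\le(Cl^2)^l$. Put
$$g(x)=\sum_{k\ge1}c_kx^k\chi(4A_kx).$$
The $k$-th term is supported in $|x|\le1/(2A_k)$. By Leibniz' rule, its $l$-th derivative is bounded by $2^{-k}(Cl^2k^{q+1})^l$, where $0^0=1$. So $g$ is smooth, is supported in $[-\frac12,\frac12]$, and has Taylor series $c$. Moreover $|g|\le1$, and $\|g\|_l$ is tame in $l$.

Let $r=1/(8A_{m^2})$. On $|x|\le2r$ the terms with $k\le m^2$ add up to $S_{m^2}c$. This polynomial is bounded by $1$ on the complex disc of radius $4r$. For $l\le m$, the remaining terms contribute at most $\sum_k2^{-k}(Ck^{q+2})^{\sqrt k}<\infty$ to $g^{(l)}$. Cauchy's estimates give
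$$|g^{(l)}(x)|\le C(m/r)^l\qquad(|x|\le2r,\ l\le m).\tag{5}$$

Let $\tilde g(x)=\frac1{2\pi}\int_{-m}^m\hat g(\xi)e^{ix\xi}\,d\xi$. From $|\hat g(\xi)|\le\min(1,\|g\|_k|\xi|^{-k})$ we get
$$|\tilde g^{(l)}|\le m^{l+1},\qquad\|\tilde g-g\|_l\le\|g\|_{l+s+1}\,m^{-s}\quad(s\ge1).\tag{6}$$

Take $\psi$ as in (4) with $u=r$ and $v=2r$. Put $g_m=\psi g+(1-\psi)\tilde g$. Then (a) is clear, and (b) follows from (4), (5), (6) and Leibniz' rule. Finally, $g_m-g=(1-\psi)(\tilde g-g)$, so for $l\le m+1$,
$$\|g_m-g\|_l\le(Cm^{2q+1})^l\,\|g\|_{l+s+1}\,m^{-s}.$$
Taking $s=(2q+1)l+1$ gives (c). ∎

### 5.3 Proof of Theorem B(2)

**Construction of $b$.** In Lemma 5 we may take $n^*=\exp_{p_0}(n)$ for a fixed $p_0$. Put $n_1=16$ and $n_{j+1}=\exp_p(n_j)$, where $p>p_0$. Thus $n_j=t_{3+p(j-1)}$ and $\sum1/n_j\le1/8$.

Below we require $n_{j+1}$ to exceed three quantities that are tame in $n_j$. Their bounds do not depend on $p$, $j$ or $c$, so one large $p$ meets all the requirements.

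Define
$$\rho_1=\frac18,\qquad\rho_{j+1}=\frac1{8A_{n_j^*}}\exp\Big(-3\sum_{i\le j}\frac1{n_i}\Big).$$
Then $\rho_{j+1}\le e^{-3/n_j}\rho_j$ and $1/\rho_{j+1}\le12A_{n_j^*}$. The first requirement is $n_{j+1}\ge12A_{n_j^*}$. It ensures that $\rho_j\ge1/n_j$ for all $j$.

Let $U_j$ be the polynomial of Lemma 5 for $(n_j,\rho_j)$, and put $b=\sum_jU_j$. The $U_j$ occupy disjoint ranges of degrees. Since $8e^{3/8}<12$ and $A$ is nondecreasing, $|b_k|\le(12A_k)^k$.

**Choice of partial sums.** Let $c$ be given. After subtracting a polynomial, we may apply Lemma 6 to $c$. We choose integers $m_j$ inductively so that
$$n_j<m_j,\qquad m_j^3\le n_j^*,\qquad b_k=0\ \text{ for }m_j<k\le m_j^3.\tag{7}$$
Lemma 5 with $h=0$ provides $m_1$.

Suppose $m=m_j$ has been chosen, and write $n=n_j$. Let $V=U_j-S_mU_j$ be the unused part of $U_j$. Take $\psi$ as in (4) with $u=\rho_je^{-3/n}$ and $v=\rho_je^{-2/n}$. Then $v-u\ge1/(2m^2)$ and $1/v\le2m$. For $|x|\le v$ and $l\le m$, each term of $V$ satisfies
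$$|(b_kx^k)^{(l)}|\le(k/v)^le^{-k/n}\le(2mk)^me^{-k/m}.$$
Only degrees $k>m^3$ occur in $V$. Therefore
$$\|\psi V\|_m\le\sum_{k>m^3}(Cm^4k)^me^{-k/m}\le\sum_{k>m^3}(Ck^3)^{k^{1/3}}e^{-k^{2/3}}\le\frac Cm.\tag{8}$$

Put
$$h=(g_m-g)-(1-\psi)V.$$
This function vanishes on $[-\rho_{j+1},\rho_{j+1}]$, because $\rho_{j+1}\le\min(u,1/(8A_{m^2}))$.

The norm $\|h\|_{m+1}$ is tame in $n_j$. This follows from Lemma 6(c) and (4), since $m$ and $\deg V$ are at most $n_j^*$ and the coefficients of $V$ satisfy $|b_k|\le(2n_j)^k$. The second requirement is that $n_{j+1}$ exceeds this tame bound.

Then $h\in\mathcal H(m_j,\rho_{j+1},n_{j+1})$. Lemma 5 gives $m_{j+1}$ satisfying (7) and
$$\|S_{m_{j+1}}U_{j+1}-h\|_{m_j}\le1/n_{j+1}.\tag{9}$$

**The limit function.** Put $f_j=S_{m_j}b+g_{m_j}$. With $V,\psi,h$ as in step $j$, we have $S_{m_{j+1}}b=S_{m_j}b+V+S_{m_{j+1}}U_{j+1}$. Hence
$$f_{j+1}-f_j=(S_{m_{j+1}}U_{j+1}-h)+\psi V+(g_{m_{j+1}}-g).$$
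The third requirement is $n_{j+1}\ge n_jW(n_j^*)$. Then (9), (8) and Lemma 6(c) give
$$\|f_{j+1}-f_j\|_{m_j}\le C/n_j.$$
So $f_j$ converges in $C^\infty[-1,1]$ to a function $f$, and $\|f-f_j\|_{m_j}\le C$. The Taylor series of $f_j$ is $S_{m_j}b+c$, so that of $f$ is $b+c$.

The polynomials $S_{m_j}b=f_j-g_{m_j}$ are uniformly bounded on $[-1,1]$. Chebyshev's bound and Lemma 6(b) now give
$$|f^{(m_j)}|\le(C'A_{n_{j+1}}m_j)^{m_j},$$
with $C'$ independent of $j$. The sequence $1/A_{t_i}$ is nonincreasing and not summable, so it is not summable along any arithmetic progression of indices. Thus $\sum_j1/A_{n_{j+1}}=\infty$, and Lemma 3 gives $b+c\in\mathcal Q$. ∎

### 5.4 Proof of Corollary C

Assume condition 1. Choose $\theta_j\to\infty$ with $\sum\theta_j/A_{t_j}<\infty$. The series $a=\sum_j(A_{t_j}/\theta_j)^{t_j}x^{t_j}$ lies in $\Lambda^{(M)}$ and satisfies the hypothesis of Theorem B(1). This gives conditions 2 and 3. For condition 4, use the Borel set $G\cap\Lambda^{(M)}$ from Section 4 and normalized area measure on $\{\lambda a:|\lambda|\le1\}$.

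Now assume that condition 1 fails. Choose a nondecreasing $\theta_k\to\infty$ with $1\le\theta_k\le k$ and $\sum_j1/(\theta_{t_j}A_{t_j})=\infty$. Theorem B(2), applied to $\theta_kA_k$, gives $b$ with $b+\Lambda^{\{M\}}\subset\mathcal Q$. So conditions 2 and 3 fail.

Finally, let $K\subset\Lambda^{(M)}$ be compact, and put
$$A_k'=\max\Big(1,\ \sup_{c\in K}\max_{1\le i\le k}|c_i|^{1/i}\Big).$$
Since $K$ is bounded and $A_k$ increases to infinity, $A_k'=o(A_k)$. Theorem B(2), applied to $A'$, gives $b\in\Lambda^{(M)}$ with $b+K\subset\mathcal Q$. So every probability measure supported in $K$ gives full mass to a translate of $\mathcal Q\cap\Lambda^{(M)}$, and condition 4 fails. ∎

## 6. Sign patterns and category

Call a set $S$ of positive integers *thin* if $\sum_{s\in S}1/s<\infty$.

Let $S$ be thin, let $z\in\frac12\mathbb Z$ be positive, and let $p$ be the number of $s\in S\setminus\{z\}$ with $s\le2z$. Then
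$$\prod_{s\in S\setminus\{z\}}\frac{s+z}{|s-z|}\le\frac{(12z)^p}{p!}\exp\Big(4z\sum_{s\in S,\ s>2z}\frac1s\Big).\tag{10}$$
Indeed, a factor with $s>2z$ is at most $1+4z/s$. In the other factors the numerators are at most $3z$, and the $i$-th smallest denominator is at least $i/4$.

For a fixed thin $S$ we have $p=o(z)$, so the right side of (10) is $e^{o(z)}$. In all cases, $(12z)^p/p!\le e^{12z}$.

### 6.1 Necessity in Theorem D

The even and odd parts of a quasianalytic function are quasianalytic. So it suffices to prove the following.

**Proposition 7.** *Let $f$ be quasianalytic on $[0,r]$ with real Taylor series $a$. If $S=Z(a)$ is thin, then the radius of convergence of $a$ is at least $r$.*

*Proof.* Put $\beta_s(i)=\frac{s-i-1/2}{s+i+1/2}$. Then
$$\frac{1-\beta_s(i)\beta_s(j)}{i+j+1}=\frac{2s}{(s+i+\frac12)(s+j+\frac12)}.$$
The right side is a positive semidefinite matrix. So the map $y^i\mapsto\beta_s(i)y^i$ does not increase the $L^2[0,1]$ norm of polynomials. The same is then true for $\beta(i)=\prod_{s\in S}\beta_s(i)$.

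The sign of $\beta(i)$ is $(-1)^{\#\{s\in S:s\le i\}}$, so all nonzero numbers $\beta(i)a_i$ have the same sign. By (10), $|\beta(k)|\ge e^{-o(k)}$.

Fix $k$. In Proposition 1(b), take $d_l=\gamma_l$, except that enough initial terms are replaced by $0$ to make $w_k=r^k$. Then
$$\frac{|\beta(k)a_k|r^k}{k+1}\le\Big|\int_0^1\sum_i\beta(i)w_ia_iy^i\,dy\Big|\le\Big\|\sum_iw_ia_iy^i\Big\|_{L^2[0,1]}\le C.$$
Hence $|a_k|r^k\le e^{o(k)}$. ∎

### 6.2 Approximation with prescribed signs

The next lemma is a classical uniqueness statement of Levinson–Fuchs type. We include a proof.

**Lemma 8.** *Let $F$ be holomorphic near the half-plane $\operatorname{Re}z\ge0$ and bounded on it. If $|F(k)|^{1/k}\to0$ along a set $E$ of positive integers that is not thin, then $F\equiv0$.*

*Proof.* Assume $|F|\le1$ and fix $\tau>0$. For each $n\ge1$ choose a finite $S\subset E\cap[n,\infty)$ with $\tau\le\sum_S1/s\le\tau+1$. Put $\beta(z)=\prod_S\frac{s-z}{s+z}$. By (10),
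$$\eta_n:=\sum_{s\in S}\Big|\frac{F(s)}{\beta'(s)}\Big|\le\sum_{s\in E,\ s\ge n}2se^{(4\tau+16)s}|F(s)|\longrightarrow0.$$
The function
$$\frac{F(z)}{\beta(z)}-\sum_{s\in S}\frac{F(s)}{\beta'(s)(z-s)}$$
is holomorphic and bounded in the half-plane. Its modulus is at most $1+\eta_n$ on the imaginary axis, and hence throughout the half-plane.

For real $0<z\le n-1$ it follows that $|F(z)|\le(1+2\eta_n)|\beta(z)|\le(1+2\eta_n)e^{-2\tau z}$. Let $n\to\infty$, and then $\tau\to\infty$. ∎

**Lemma 9.** *Let $\sigma$ be a sign pattern supported on the integers of one parity, with $Z(\sigma)$ not thin. Let $B_k>0$ and $B_k^{1/k}\to\infty$. Let $h$ be a real polynomial of that parity, divisible by $x^{m+1}$. Then for all $n>m$ and $\eta>0$ there is a polynomial $P=\sum_{k>n}\sigma_kp_kx^k$ with $0\le p_k\le B_k$ and $\|h+P\|_m<\eta$.*

*Proof.* By parity and integration from $0$, we have $\|h+P\|_m=\sup_{[0,1]}|(h+P)^{(m)}|$. The admissible $P$ form a convex set. If the lemma fails, Hahn–Banach gives a real measure $\mu$ on $[0,1]$ with
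$$\int(h+P)^{(m)}\,d\mu\le-1\qquad\text{for all admissible }P.$$
Let $F(z)=\int_{(0,1]}x^{z+1}d\mu(x)$. The choice $P=0$ shows that $F\not\equiv0$. The choice $P=\sigma_kB_kx^k$ gives $\sigma_kF(k-m-1)\le C/B_k$ for $k>n$, with some $C>0$.

By Lemma 8, the set $E=\{k>n:|F(k-m-1)|\le C/B_k\}$ is thin. If $k>n$, $k\notin E$ and $\sigma_k\ne0$, then $F(k-m-1)$ has sign $-\sigma_k$.

Let $k\in Z(\sigma)$ be large, and let $j>n$ be the preceding index with $\sigma_j\ne0$. Then $j\in E$, or $k\in E$, or $F(\,\cdot-m-1)$ has a zero in $(j,k)$. The point found in this way is at most $k$, and it serves at most two values of $k$.

The real zeros of $F$ in $[1,\infty)$ have summable reciprocals, by the Blaschke condition. Hence $Z(\sigma)$ is thin, a contradiction. ∎

### 6.3 Sufficiency in Theorem D, and Theorem E

For $m\ge1$ put
$$\mathcal R_m=\{a:\ \|S_na-S_ma\|_m<2^{-m}\text{ for some }n\ge2m\}.$$
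This set is open for coefficientwise convergence. We claim that
$$\bigcap_m\mathcal R_m\subset\mathcal Q.\tag{11}$$
If $a$ is in the intersection, choose $m_{j+1}\ge2m_j$ with $\|S_{m_{j+1}}a-S_{m_j}a\|_{m_j}<2^{-m_j}$. The polynomials $S_{m_j}a$ converge in $C^\infty[-1,1]$ to a function $f$ with Taylor series $a$, and $\|f-S_{m_j}a\|_{m_j}\le1$. Chebyshev's bound gives $|f^{(m_j)}|\le(Cm_j)^{m_j}$. Lemma 3 proves (11).

Now let $\Lambda$ be a proper Beurling space. Take $B\in\Lambda$ with $B_k>0$ and $B_k^{1/k}\to\infty$.

*Sufficiency in Theorem D.* Let $\sigma'$ be one of $\sigma^{\rm ev},\sigma^{\rm odd}$ with $Z(\sigma')$ not thin. Give $K=\prod_k\sigma_k'[0,B_k]\subset\Lambda$ the product topology, in which it is compact. Polynomials are dense in $K$.

For a polynomial $a\in K$, apply Lemma 9 with $h=a-S_ma$, $\eta=2^{-m}$ and $n>\max(m,\deg a)$. Then $a+P\in K\cap\mathcal R_m$, and $a+P\to a$ as $n\to\infty$. So $K\cap\mathcal R_m$ is open and dense in $K$.

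The following sets are also open and dense in $K$:

- $\{a:a_k\ne0\}$, for each $k$ with $\sigma_k'\ne0$;
- $\{a:|a_k|>m^k\text{ for some }k\ge m\}$, for each $m$.

By Baire's theorem and (11), $K\cap\mathcal Q$ contains a divergent series with sign pattern $\sigma'$. Adding the entire series $\sum(\sigma_k-\sigma_k')x^k/k!$ gives the pattern $\sigma$.

It remains to prove the statement on supports. If $S$ is thin, apply Proposition 7 to real and imaginary parts. If $S$ is not thin, use signs that alternate along each parity class of $S$. ∎

*Proof of Theorem E.* Polynomials are dense in $\Lambda$. Given a polynomial $a$, split $a-S_ma$ into real and imaginary parts, and each of these into even and odd parts. Apply Lemma 9 to the four pieces, with $\eta=2^{-m-2}$ and signs alternating along the relevant parity class.

For every $n>m$ this gives a polynomial $P=\sum_{k>n}p_kx^k$ with $|p_k|\le2B_k$ and $a+P\in\mathcal R_m$. Since $B\in\Lambda$, these polynomials tend to $0$ in $\Lambda$ as $n\to\infty$. So each $\mathcal R_m\cap\Lambda$ is open and dense in $\Lambda$, and (11) completes the proof. ∎

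## References

[AP] E. Abakumov, A. Poltoratski, *Pseudocontinuation and cyclicity for random power series*, arXiv:0704.2789.

[B] T. Bang, *The theory of metric spaces applied to infinitely differentiable functions*, Math. Scand. 1 (1953), 137–152.

[BM] J. Bonet, R. Meise, *On the theorem of Borel for quasianalytic classes*, Math. Scand. 112 (2013), 302–319.

[C] T. Carleman, *Les fonctions quasi analytiques*, Gauthier-Villars, Paris, 1926.

[CE] J. A. Clarkson, P. Erdős, *Approximation by polynomials*, Duke Math. J. 10 (1943), 5–11.

[ES1] C. Esser, G. Schindl, *How far is the Borel map from being surjective in quasianalytic ultradifferentiable classes?*, arXiv:1803.04560.

[ES2] C. Esser, G. Schindl, *On the construction of large algebras not contained in the image of the Borel map*, arXiv:1907.04452.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

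[K] A. Kiro, *On Taylor coefficients of smooth functions*, arXiv:1801.06804.

[MN] A. Mouze, V. Nestoridis, *Universality and ultradifferentiable functions: Fekete's theorem*, Proc. Amer. Math. Soc. 138 (2010), 3945–3955.

[RS] A. Rainer, G. Schindl, *On the Borel mapping in the quasianalytic setting*, Math. Scand. 121 (2017), 293–310; arXiv:1509.05565.

[RS2] A. Rainer, G. Schindl, *Composition in ultradifferentiable classes*, Studia Math. 224 (2014), 97–131.
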